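\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}

\title{Nonnegative Matrix Factorization Requires Irrationality\\ Already for $5\times5$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chistikov, Kiefer, Maru\v{s}i\'{c}, Shirmohammadi, and Worrell, and independently Shitov, showed that a rational matrix can have a larger nonnegative rank over~$\Q$ than over~$\R$. We give a half-page proof, which comes down to two $3\times3$ determinants. It uses a $5\times5$ integer matrix whose two ranks are $4$ and~$5$; no smaller example exists. We also give a short proof that the original $6\times11$ matrix of Chistikov et al.\ has nonnegative ranks $5$ and~$6$.
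\end{abstract}

\section{Introduction}

A \emph{nonnegative matrix factorization} (NMF) writes a matrix as a product $W\cdot H$ of two matrices without negative entries. Such factorizations are used in data analysis and, since the work of Yannakakis~\cite{Yan}, in the study of linear programs. The number of columns of~$W$ is the \emph{inner dimension} of the NMF, and the least inner dimension that a matrix admits is its \emph{nonnegative rank}.

In 1993 Cohen and Rothblum~\cite{CR} asked whether the nonnegative rank of a rational matrix can increase when the factors are required to be rational. Two independent papers showed in 2016 that it can~\cite{CKMSW,ShitovII}. In this paper we give a simpler proof of this fact, based on an example of the least possible size.

\subsection*{Discussion}

The main theorem of Chistikov et al.~\cite{CKMSW} states that a certain rational $6\times11$ matrix of rank~$4$ has nonnegative rank~$5$ over~$\R$ and~$6$ over~$\Q$. Its proof treats four types of factorizations, three by the geometry of nested polygons and the last by a long chain of numerical estimates. The simplest earlier proof known to us that the two ranks differ is Shitov's~\cite{ShitovII,ShitovReview}. It uses a $21\times21$ matrix of nonnegative rank~$19$. Four copies of a gadget turn some entries of this matrix into variables, and the problem is thereby reduced to the rank of a $5\times5$ matrix with four parameters. Shitov~\cite{ShitovUniv} later developed this method into a universality theorem.

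Our matrix~$A$ needs no gadgets and no case analysis. Its rank equals its real nonnegative rank, so the factors of an optimal NMF inherit the linear relation among its rows and among its columns. This relation and one symmetric pair of zeros split the NMF into two halves of rank~$2$. Each half yields one equation, and together the equations force~$\sqrt5$. Padding~$A$ gives examples with the size and the nonnegative ranks found in~\cite{CKMSW} (Corollary~\ref{cor:sizes}).

Three ingredients come from earlier work. The leading $4\times4$ block of~$A$ is a completely positive matrix whose graph is a cycle. Such a matrix has at most two minimal factorizations of the form $BB^\top$ with $B\ge0$, and they are governed by a quadratic equation; see Zhang and Li~\cite{ZL}, Dickinson and D\"ur~\cite{DD}, and Shaked-Monderer~\cite[Theorem~3.4]{SM}. The idea of excluding unwanted NMFs by appending rational columns from the cone of the intended factor is taken from~\cite{CKMSW}. The idea of using zeros to isolate a few unknown entries, which vanishing minors then determine, appears in~\cite{ShitovII}.

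The example also answers two questions from the last section of~\cite{ShitovField}, which to our knowledge were open. The first is whether a matrix of real nonnegative rank~$4$ can have nonnegative rank~$5$ over the field generated by its entries. The second is whether the ranks over $\R$ and~$\Q$ can differ for a rational matrix whose rank equals its real nonnegative rank.

Sections~\ref{sec:main} and~\ref{sec:proof} contain the whole proof. Section~\ref{sec:old} is independent of them. It shows that linear algebra also suffices for the particular matrix of~\cite{CKMSW}, and thus reproves the main theorem of that paper exactly as stated there.

\section{Preliminaries}

We write $M_{i,:}$ and $M_{:,j}$ for the rows and columns of a matrix~$M$. Inequalities between vectors or matrices are entrywise. A nonnegative matrix is \emph{stochastic} if each of its columns sums to~$1$.

Let $\F$ be a subfield of~$\R$. A \emph{$d$-dimensional NMF over~$\F$} of an $n\times m$ matrix~$M$ is an equality $M=L\cdot R$ with nonnegative $L\in\F^{n\times d}$ and $R\in\F^{d\times m}$. It expresses $M$ as the sum of the $d$ nonnegative matrices $L_{:,k}R_{k,:}$, which we call its \emph{summands}. Each summand has rank at most~$1$ and vanishes wherever $M$ does. The \emph{nonnegative rank of~$M$ over~$\F$} is the least~$d$ for which such an NMF exists. For a nonnegative matrix over~$\F$, it lies between the rank of~$M$ and $\min\{n,m\}$.

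\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
The matrix
\[
A=\begin{pmatrix}
5&0&1&1&3\\
0&5&1&1&3\\
1&1&1&0&1\\
1&1&0&1&1\\
3&3&1&1&4
\end{pmatrix}
\]
has nonnegative rank~$4$ over~$\R$ and nonnegative rank~$5$ over~$\Q$.
\end{theorem}

The matrix $A$ is symmetric and satisfies
\begin{equation}\label{eq:kernel}
Av=0\qquad\text{for}\qquad v=(1,1,-1,-1,-1)^\top .
\end{equation}
Its leading $4\times4$ minor equals~$5$, so $A$ has rank~$4$.

Let $s,t=(5\pm\sqrt5)/10$. These numbers are positive, with $s+t=1$ and $st=1/5$. Hence $1/s+1/t=5$ and $s/t+t/s=3$, and we obtain the NMF
\begin{equation}\label{eq:fact}
A=\begin{pmatrix}
1&1&0&0\\
0&0&1&1\\
s&0&t&0\\
0&t&0&s\\
t&s&s&t
\end{pmatrix}\cdot
\begin{pmatrix}
1/s&0&1&0&t/s\\
1/t&0&0&1&s/t\\
0&1/t&1&0&s/t\\
0&1/s&0&1&t/s
\end{pmatrix}.
\end{equation}
The square root cannot be avoided, as we prove in Section~\ref{sec:proof}:

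\begin{proposition}\label{prop:sqrt}
If $A$ has a $4$-dimensional NMF over a field $\F\subseteq\R$, then $\sqrt5\in\F$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $A$ has rank~$4$ and five rows, its nonnegative rank over any subfield of~$\R$ is $4$ or~$5$. It is~$4$ over~$\R$ by~\eqref{eq:fact}, and it is~$5$ over~$\Q$ by Proposition~\ref{prop:sqrt}.
\end{proof}

\begin{corollary}\label{cor:sizes}
For all $r\ge4$ and $n,m>r$, some rational stochastic $n\times m$ matrix has nonnegative rank~$r$ over~$\R$ and $r+1$ over~$\Q$. In particular, this holds for $(n,m,r)=(6,11,5)$.
\end{corollary}

\begin{proof}
Passing from a matrix $B$ to $\left(\begin{smallmatrix}B&0\\0&1\end{smallmatrix}\right)$ adds exactly~$1$ to both nonnegative ranks, because a summand that is positive in the new corner vanishes on the block~$B$. Apply this step $r-4$ times to~$A$. Then append zero rows, repeat columns, and divide each column by its sum. These last operations change neither nonnegative rank.
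\end{proof}

\begin{remark}
Kubjas, Robeva, and Sturmfels~\cite[Corollary~4.6]{KRS} proved that a rational matrix of real nonnegative rank at most~$3$ has the same nonnegative rank over~$\Q$. So whenever the two ranks differ, they are at least $4$ and~$5$, and the matrix has at least five rows and five columns. The matrix~$A$ attains all four bounds.
\end{remark}

\section{Proof of Proposition~\ref{prop:sqrt}}\label{sec:proof}

Let $A=L\cdot R$ be a $4$-dimensional NMF over~$\F$. As $A$ has rank~$4$, the columns of~$L$ are linearly independent, and so are the rows of~$R$. Therefore \eqref{eq:kernel} and the symmetry of~$A$ give $Rv=0$ and $v^\top L=0$.

Consider a summand $\ell r$, where $\ell$ is a column of~$L$ and $r$ is the matching row of~$R$. Both vectors are nonzero and nonnegative, and in each of them the first two entries have the same sum as the last three. Thus $\ell_1+\ell_2>0$ and $r_1+r_2>0$. Moreover, $\ell_1r_2=\ell_2r_1=0$, since $A_{1,2}=A_{2,1}=0$. It follows that either $\ell_2=r_2=0$ or $\ell_1=r_1=0$.

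Let $X$ be the sum of the summands of the first kind, and $Y$ the sum of the others. Then $A=X+Y$, where $X$ vanishes in row~$2$ and column~$2$, and $Y$ vanishes in row~$1$ and column~$1$. Both vanish at positions $(3,4)$ and $(4,3)$, as $A$ does. Put $a=X_{3,3}\in\F$ and $b=X_{4,4}\in\F$. The principal submatrices of~$X$ on $\{1,3,4\}$ and of~$Y$ on $\{2,3,4\}$ are
\[
\begin{pmatrix}5&1&1\\1&a&0\\1&0&b\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}5&1&1\\1&1-a&0\\1&0&1-b\end{pmatrix}.
\]
Each contains the nonsingular submatrix $\left(\begin{smallmatrix}5&1\\1&0\end{smallmatrix}\right)$. So $X$ and $Y$ each consist of at least two of the four summands, and hence of exactly two. Both determinants therefore vanish:
\[
5ab=a+b\qquad\text{and}\qquad 5(1-a)(1-b)=2-a-b .
\]
Subtracting the first equation from the second gives $a+b=1$, and then $ab=1/5$. Thus $(a-b)^2=1/5$, and $\sqrt5\in\F$. \qed

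\section{The Matrix of Chistikov et al.}\label{sec:old}

We now turn to the original example. From~\cite{CKMSW} we take the matrix, its parameterization, the points $q_1,\dots,q_5$ below, and the idea of sorting the columns of the left factor by their first two entries. No result of that paper is assumed.

\begin{theorem}[Chistikov et al.~\cite{CKMSW}]\label{thm:old}
The $6\times11$ matrix
\[
\setlength{\arraycolsep}{3pt}\renewcommand{\arraystretch}{1.35}
M=\left(\begin{array}{ccccccccccc}
\frac5{44}&\frac5{11}&\frac{85}{121}&0&0&0&0&\frac{133}{165}&\frac{640}{2233}&0&0\\
0&0&0&\frac2{11}&\frac3{11}&\frac7{33}&\frac1{111540}&0&0&\frac{17209}{58047}&\frac{997}{5082}\\
\frac1{11}&\frac1{44}&\frac2{121}&\frac1{44}&\frac{15}{88}&\frac{17}{88}&\frac{114721}{892320}&\frac1{146850}&\frac{17}{506}&\frac{385}{1759}&\frac{2921}{203280}\\
\frac1{44}&\frac1{44}&\frac8{121}&\frac1{44}&\frac{19}{88}&\frac5{24}&\frac{47}{1248}&\frac{413}{5874}&\frac1{102718}&\frac{2915}{10554}&\frac{4381}{203280}\\
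\frac3{11}&\frac3{11}&\frac{12}{121}&\frac8{11}&\frac2{11}&\frac2{33}&\frac{36}{169}&\frac{22}{267}&\frac{18674}{51359}&\frac1{116094}&\frac{3252}{4235}\\
\frac12&\frac5{22}&\frac{14}{121}&\frac1{22}&\frac7{44}&\frac{43}{132}&\frac{276953}{446160}&\frac{1009}{24475}&\frac{16239}{51359}&\frac{1100}{5277}&\frac1{101640}
\end{array}\right)
\]
has nonnegative rank~$5$ over~$\R$ and nonnegative rank~$6$ over~$\Q$.
\end{theorem}

\subsection{Parameterization and the Real Factorization}

Write $m_j=M_{:,j}$, and define the injective affine map
\[
f(x,y,z)=\tfrac1{11}\bigl(10y,\ \ 4z,\ \ 2-x-2y+\tfrac z2,\ \ 1-x+\tfrac{5z}2,\ \ 4x,\ \ 8-2x-8y-7z\bigr)^\top .
\]
Then $m_j=f(p_j)$ for the points
\begin{gather*}
p_1=(\tfrac34,\tfrac18,0),\quad p_2=(\tfrac34,\tfrac12,0),\quad p_3=(\tfrac3{11},\tfrac{17}{22},0),\quad
p_4=(2,0,\tfrac12),\quad p_5=(\tfrac12,0,\tfrac34),\\
p_6=(\tfrac16,0,\tfrac7{12}),\quad p_7=(\tfrac{99}{169},0,\tfrac1{40560}),\quad p_8=(\tfrac{121}{534},\tfrac{133}{150},0),\\
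p_9=(\tfrac{9337}{9338},\tfrac{64}{203},0),\quad p_{10}=(\tfrac1{42216},0,\tfrac{17209}{21108}),\quad p_{11}=(\tfrac{813}{385},0,\tfrac{997}{1848}).
\end{gather*}
The entries of $f(x,y,z)$ sum to~$1$, so affinely independent points have linearly independent images. Hence $m_1,m_2,m_3$ are linearly independent, as are $m_4,m_5,m_6$. The column space~$\V$ of~$M$ has dimension~$4$, and $f(\R^3)$ is the set of vectors in~$\V$ whose entries sum to~$1$.

The map $f$ is nonnegative at the five points
\begin{gather*}
q_1=(2-\sqrt2,0,0),\quad q_2=\bigl(\tfrac{3-\sqrt2}7,\tfrac{11+\sqrt2}{14},0\bigr),\quad q_3=\bigl(1,\tfrac{3+\sqrt2}{14},0\bigr),\\
q_4=\bigl(0,0,\tfrac{10+\sqrt2}{14}\bigr),\quad q_5=\bigl(\tfrac{26+7\sqrt2}{17},0,\tfrac{12-2\sqrt2}{17}\bigr).
\end{gather*}
The triangle $q_1q_2q_3$ in the plane $z=0$ is given by $e_1,e_2,e_3\ge0$, and the triangle $q_1q_4q_5$ in the plane $y=0$ by $e_4,e_5,e_6\ge0$, where
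\begin{align*}
e_1&=2-x-10y+\sqrt2\,(8y-1), & e_4&=2-x+\sqrt2\,(2z-1),\\
e_2&=19-16x-14y+\sqrt2\,(4x-3), & e_5&=10+x-14z+\sqrt2\,(1-2x),\\
e_3&=17x+38y-34+\sqrt2\,(17-22y), & e_6&=7x+22z-14+\sqrt2\,(7-12z).
\end{align*}
Indeed, each $e_i$ vanishes at two vertices of its triangle and is positive at the third. Substituting the points~$p_j$ gives the following values, rounded down; the zeros are exact.
\[
\footnotesize\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccc}
&p_1&p_2&p_3&p_8&p_9\\\hline
e_1&0&0.4&1.3&1.5&0.00006\\
e_2&5.2&0&1.1&0.0003&0.001\\
e_3&3.6&6.2&0&0.0004&9.2
\end{array}
\qquad
\begin{array}{c|cccccc}
&p_4&p_5&p_6&p_7&p_{10}&p_{11}\\\hline
e_4&0&2.2&2.0&0.00005&2.8&0.00004\\
e_5&0.7&0&2.9&10.3&0.0002&0.0001\\
e_6&12.4&3.1&0&0.0002&0.00007&13.3
\end{array}
\]
So every $m_j$ is a convex combination of $f(q_1),\dots,f(q_5)$, and $M$ has a $5$-dimensional NMF over~$\R$. The lower bounds come from the next proposition.

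\begin{proposition}\label{prop:old}
Let $M=L\cdot R$ be a $5$-dimensional NMF over~$\R$. Then $L$ has no zero column, and one of its columns is a positive multiple of $f(2-\sqrt2,0,0)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:old}]
An NMF of inner dimension below~$5$ could be padded with zero columns, contrary to Proposition~\ref{prop:old}. So the real nonnegative rank is~$5$. No positive multiple of $f(2-\sqrt2,0,0)$ is rational, since its fifth entry divided by the sum of its entries is $4(2-\sqrt2)/11$. So the rational nonnegative rank exceeds~$5$, and it is at most the number of rows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:old}}

For $i=1,2$, let $Z_i=\{k: L_{i,k}=0\}$. As $M$ has no zero row, $|Z_i|\le4$. If $M_{i,j}=0$, then $R_{k,j}=0$ for all $k\notin Z_i$. Thus only the columns of~$L$ indexed by~$Z_2$ contribute to $m_1,m_2,m_3$, and only those indexed by~$Z_1$ contribute to $m_4,m_5,m_6$. Both triples are linearly independent, so $|Z_i|\ge3$, and
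\begin{equation}\label{eq:basis}
\text{if $|Z_i|=3$, then the columns of $L$ indexed by $Z_i$ are linearly independent and lie in $\V$.}
\end{equation}

\begin{lemma}\label{lem:three}
$|Z_1|=|Z_2|=3$.
\end{lemma}

\begin{proof}
The row vectors
\[
\mu=(\tfrac25,\,0,\,6,\,-4,\,0,\,-1)\qquad\text{and}\qquad\kappa=(0,\,\tfrac94,\,-4,\,0,\,-\tfrac12,\,1)
\]
satisfy $\mu f=\kappa f=0$ identically, so they annihilate~$\V$.

Suppose that $|Z_1|=4$. Let $k$ be the remaining index, and put $\alpha=L_{:,k}/L_{1,k}$. Since $M_{1,j}=L_{1,k}R_{k,j}$, we have $M_{1,j}\,\alpha=R_{k,j}L_{:,k}\le m_j$ for every~$j$. Taking $j=8$ gives $\alpha_2=0$ and $\alpha_3,\alpha_5,\alpha_6\le\frac19$. Taking $j=9$ gives $\alpha_4\le\frac1{100}$. As $\alpha_1=1$ and $\alpha\ge0$,
\[
\mu\alpha\ge\tfrac25-\tfrac4{100}-\tfrac19>\tfrac15,\qquad |\kappa\alpha|\le\tfrac12 .
\]
Thus $L_{:,k}\notin\V$ although $k\in Z_2$, and \eqref{eq:basis} forces $|Z_2|=4$.

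Suppose that $|Z_2|=4$. In the same way, the remaining column of~$L$ has a multiple~$\beta$ with $\beta_2=1$ and $M_{2,j}\,\beta\le m_j$ for every~$j$. Taking $j=11$ gives $\beta_1=0$ and $\beta_3,\beta_4,\beta_6\le\frac19$. Taking $j=10$ gives $\beta_5\le\frac19$. Hence
\[
\kappa\beta\ge\tfrac94-\tfrac49-\tfrac1{18}=\tfrac74,\qquad |\mu\beta|\le\tfrac23 .
\]
Thus $\beta\notin\V$, and \eqref{eq:basis} forces $|Z_1|=4$.

If the lemma fails, then both $\alpha$ and $\beta$ exist, and $(\mu\alpha)(\kappa\beta)-(\kappa\alpha)(\mu\beta)>\frac7{20}-\frac13>0$. So $\V$, $\alpha$, and $\beta$ span a space of dimension~$6$. This space lies in the span of the five columns of~$L$, a contradiction.
\end{proof}

A zero column of~$L$ would have its index in~$Z_1$, so by~\eqref{eq:basis} there is none. The sets $Z_1,Z_2\subseteq\{1,\dots,5\}$ have three elements each, so they share an index~$k$. Rescale $L_{:,k}$ to have sum~$1$, and rescale $R_{k,:}$ inversely. By~\eqref{eq:basis}, there is some $u\in[0,1]$ with
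\[
L_{:,k}=f(u,0,0)=\tfrac1{11}(0,\,0,\,2-u,\,1-u,\,4u,\,8-2u)^\top .
\]
Expressing $(u,0,0)$ as an affine combination of $p_1,p_2,p_3$, and of $p_4,p_5,p_6$, gives
\begin{align*}
21\,L_{:,k}&=(52-32u)\,m_1+(76u-64)\,m_2+(33-44u)\,m_3,\\
4\,L_{:,k}&=(2+2u)\,m_4+(u-13)\,m_5+(15-3u)\,m_6 .
\end{align*}
Put $c_j=R_{k,j}\ge0$. Expand the first identity in the independent columns indexed by~$Z_2$, and the second in those indexed by~$Z_1$. Comparing the coefficients of~$L_{:,k}$, we find
\begin{align}
21&=(52-32u)\,c_1+(76u-64)\,c_2+(33-44u)\,c_3,\label{eq:first}\\
4&=(2+2u)\,c_4+(u-13)\,c_5+(15-3u)\,c_6 .\label{eq:second}
\end{align}
Also, $c_jL_{:,k}\le m_j$. For $j=1,3,4,6$, rows $4,3,6,5$ respectively give
\[
(1-u)\,c_1\le\tfrac14,\qquad (2-u)\,c_3\le\tfrac2{11},\qquad (8-2u)\,c_4\le\tfrac12,\qquad 4u\,c_6\le\tfrac23 .
\]

If $u<2-\sqrt2$, then only the middle coefficient in~\eqref{eq:first} is negative, so
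\[
21\le\frac{13-8u}{1-u}+\frac{6-8u}{2-u},\qquad\text{that is,}\qquad u^2-4u+2\le0 .
\]
If $2-\sqrt2<u\le1$, then only the middle coefficient in~\eqref{eq:second} is negative, so
\[
4\le\frac{1+u}{8-2u}+\frac{5-u}{2u},\qquad\text{that is,}\qquad u^2-4u+2\ge0 .
\]
The roots of $u^2-4u+2$ are $2\pm\sqrt2$, so both cases are impossible. Hence $u=2-\sqrt2$. \qed

\section{Conclusions}

We have shown that the real and rational nonnegative ranks differ already for a $5\times5$ matrix with entries at most~$5$. For this matrix, and for the original matrix of Chistikov et al., the irrationality follows from elementary linear algebra. Both matrices have rank~$4$. Our arguments do not address the question, raised in~\cite{CKMSW}, of whether an example of rank~$3$ exists.

\end{document}
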